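# Avoidance couplings that fill almost all of the complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several walkers take turns moving on the complete graph with $n$ vertices. In an avoidance coupling, each performs a simple random walk and no two ever meet. Angel, Holroyd, Martin, Wilson and Winkler (2013) asked whether the number of walkers is at most $cn$ for some $c<1$. We show that it is not: $n-O(n^{5/6}\log n)$ walkers can be coupled, with or without loops. They also asked for the largest probability $p$ with which each of $k$ walkers can visit a single vertex. We attain $1/p=k+O(\log^2k)$, close to the known bound $1/p\ge k+(1-o(1))\log k$. The walks on the complete graph are made exact by jackpot allocations, a device from the theory of risk sharing.

*Keywords*: Avoidance coupling, Counter-monotonicity, Jackpot allocation, Random walk, Renewal process

*MSC codes*: 60J10, 60K05, 05C81

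## 1 Introduction

Couplings of Markov chains are usually built to make the chains meet. Angel et al. (2013) studied the opposite task. Walkers move one at a time, in a fixed cyclic order, on the complete graph with $n$ vertices. No walker may step on another, and each walker, watched alone, must perform a simple random walk. In a crowded graph these demands pull against each other. Few vertices are free, but an observer who knows a walker's entire past must find all its possible moves equally likely.

How crowded can the graph be? Angel et al. (2013) coupled about $n/2$ walkers for special values of $n$. Feldheim (2017) proved that the maximum is monotone in $n$ and deduced that $n/4$ walkers can always be coupled. In the other direction, Bates and Sauermann (2019) proved the upper bound $\lceil n-\log n\rceil$. These are the best bounds known to us. They leave open the question of Angel et al. whether there is an upper bound $cn$ with $c<1$.

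We answer this question by showing that the maximum is $(1-o(1))n$ (Theorem 3). We also treat their question about a single vertex, where we determine the second-order term up to a logarithmic factor (Theorem 2).

The device that makes our walks exact comes from economics. The counter-monotonic improvement theorem of Lauzier, Lin, Wakker and Wang (2026) replaces shares of a payoff by a lottery in which one agent takes everything. This *jackpot allocation* preserves each agent's conditional expectation while making the agents' gains mutually exclusive. Those authors use it to please risk seekers. We use it to share a vertex. A walker whose next step is nearly uniform needs only a small share of a spare vertex to make the step exactly uniform. A large team of walkers can therefore share one spare vertex with no chance of collision.

That step is elementary, and most of our work goes into making the steps nearly uniform after every history. We first construct a renewal schedule for one vertex that is almost never idle and has constant return probabilities (Theorem 1). The schedule uses harmonic weights, which also appear in the counting argument of Bates and Sauermann (2019). We then run the schedule on all vertices together and show that a walker learns almost nothing from its own past (Proposition 3).

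Two other ideas have precedents. Letting all walkers pause together is the "staying in waves" of Angel et al. (2013). Adjusting a distribution by occasionally taking a second sample is in the spirit of the online thinning of Dwivedi et al. (2019). For avoidance couplings on other graphs, see Bates and Podder (2021).

Appendix A contains three renewal estimates, and Appendix B contains the proofs.

## 2 Model setting

We write $[n]=\{1,\dots,n\}$. Logarithms are natural, and all implied constants are absolute. Time runs in *rounds* $t=0,1,\dots$. In each round, walkers $1,\dots,k$ move in that order.

**Avoidance couplings.** A simple random walk on $K_n$ moves to a uniformly chosen vertex other than its current one. On the looped graph $K_n^*$, it moves to a uniformly chosen vertex. An *avoidance coupling* consists of processes $Z^1,\dots,Z^k$ on one probability space, each a simple random walk in its own filtration, such that almost surely
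$$
Z^i_t\ne Z^j_t\quad\text{and}\quad Z^i_{t+1}\ne Z^j_t\qquad\text{for all } i<j \text{ and } t\ge0. \tag{1}
$$
The largest possible $k$ is denoted by $\kappa(n)$ for $K_n$ and by $\kappa^*(n)$ for $K_n^*$. The starting positions can always be made uniform by randomly relabeling the vertices.

**One-vertex couplings.** A *1-avoidance coupling* with parameter $p$ consists of sequences $X^1,\dots,X^k$, each i.i.d. Bernoulli$(p)$, such that almost surely
$$
X^i_tX^j_t=0\quad\text{and}\quad X^i_{t+1}X^j_t=0\qquad\text{for all } i<j \text{ and } t\ge0. \tag{2}
$$
The supremum of the possible $p$ is denoted by $p(k)$. Watching one vertex of an avoidance coupling on $K_n^*$ gives such a coupling with $p=1/n$. Bates and Sauermann (2019) proved that every 1-avoidance coupling satisfies
$$
p(1-p\log p)\le 1/k. \tag{3}
$$
We use (3) only for comparison.

## 3 Counter-monotonic sharing of a vertex

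This section concerns a single move. It shows how a team of walkers can remove small errors using one extra vertex.

### 3.1 Shares and jackpots

The following is the construction behind Theorem 1 of Lauzier et al. (2026), for a total payoff of one and with an additional agent holding the unclaimed share.

**Proposition 1 (Jackpot).** *Let $a_1,\dots,a_q$ be nonnegative $\mathcal F$-measurable random variables with sum at most $1$. Let $U$ be uniform on $[0,1]$ and independent of $\mathcal F$. Then the events*
$$
A_i=\{a_1+\dots+a_{i-1}\le U<a_1+\dots+a_i\},\qquad i\in[q],
$$
*are disjoint, and $\mathbb P(A_i\mid\mathcal F)=a_i$.*

**Example 1.** Suppose that each of $q$ walkers needs a spare vertex with probability $1/q$. If they decide independently, they collide with probability about $1-2/e$ for large $q$. Under Proposition 1 they never collide, and each still gets the vertex with probability $1/q$.

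### 3.2 Exact correction

A walker is offered a main vertex $V$ and a spare vertex $V'$. We write $J(v,v')=\mathbb P(V=v,V'=v')$ and assume that the offers are nearly uniform.

**Assumption NU.** The offers $V,V'$ are distinct elements of a set $D$ of size $N$. For some $\eta\le1/3$ and all distinct $v,v'\in D$, we have $|N^2J(v,v')-1|\le\eta$.

**Proposition 2 (Correction).** *Under Assumption NU, there is a function $a:D^2\to[0,3\eta]$ with the following property. If the walker takes $V'$ with conditional probability $a(V,V')$, and takes $V$ otherwise, then its choice is exactly uniform on $D$.*

By Propositions 1 and 2, one spare vertex serves $\lfloor1/(3\eta)\rfloor$ walkers. A relative error $\eta$ in the offers thus costs only a fraction $O(\eta)$ of the vertices.

## 4 Avoidance at one vertex

### 4.1 Setting

Divide each round into $m$ *turns*, so that round $t$ consists of turns $tm,\dots,tm+m-1$. A vertex that is assigned at some turn can safely be assigned again $m+1$ turns later. We let the *gaps* between its assignments be independent with a common law $f$.

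Write $\mu$ for the mean of $f$. Write $u(x)$ for the probability of a renewal at turn $x$ when the process starts with a renewal at turn $0$, and set $u(x)=0$ for $x<0$. Then $u(jm)$ is the probability that the vertex returns to the same place in the cyclic order after $j$ rounds. Background on renewal sequences is in Feller (1968, Chapter XIII).

**Example 2.** If every gap equals $m+1$, the vertex is almost never idle. However, $u(jm)=0$ for $1\le j\le m$. A walker who leaves the vertex knows that it will not return for a long time.

We use the following parameters.

**Assumption S.** The integer $m$ is sufficiently large, and
$$
M=m+1,\qquad L=\Big\lfloor\frac{m}{100\log m}\Big\rfloor,\qquad\lambda=\frac{20\log m}{L}.
$$

Thus $\lambda\asymp(\log m)^2/m$, $e^{-\lambda L}=m^{-20}$, and $\lambda^2L\to0$ as $m\to\infty$.

### 4.2 A schedule with constant return probabilities

**Theorem 1 (Schedule).** *Under Assumption S, there is a law $f$ on $\{M,\dots,2M\}$ such that*

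*(i) $f(M)\ge1-2\lambda$ and $f(d)\ge\lambda/M$ for $M\le d\le 2M$; in particular, $M\le\mu\le(1+2\lambda)M$;*

*(ii) $u(jm)=1/\mu$ for $2\le j\le L$;*

*(iii) $|u(x)-1/\mu|\le5e^{-\lambda x/(2M)}$ for all $x\ge0$.*

**Proof sketch of Theorem 1.** Every gap is of one of three types.

- A *reset* has probability $\lambda$, and its length is uniform on $\{M+1,\dots,2M\}$.
- A *replay of order* $y\in[L-1]$ has probability $b_y$ and length $2m+1-y$.
- A *regular gap* has the remaining probability and length $M$.

Resets make the schedule forget its past, which gives Statement (iii). Replays supply the returns that would otherwise be missing before the first reset. One replay of order $y$ and $y-1$ regular gaps have total length exactly $(y+1)m$. They can be arranged in $y$ ways, so $b_y\approx1/(My)$ suffices. All replays together then have probability only $O(\log m/m)$. Brouwer's theorem selects weights for which Statement (ii) holds exactly.

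### 4.3 Bernoulli walkers

**Theorem 2 (One vertex).** *There is a constant $C$ such that, for all sufficiently large $k$,*
$$
p(k)\ge\frac1{k+C\log^2k}.
$$

Together with (3), this gives
$$
(1-o(1))\log k\ \le\ \frac1{p(k)}-k\ \le\ C\log^2k.
$$
In particular, an argument that watches only one vertex cannot improve the upper bound on $\kappa^*(n)$ beyond $n-O(\log^2n)$.

## 5 Avoidance on the complete graph

### 5.1 The process of offers

Let $n$ be large and $m=\lfloor n^{1/6}\log n\rfloor$. Take $f$ from Theorem 1 and put $g_0=n/\mu$. Then
$$
L\asymp n^{1/6},\qquad \lambda\asymp n^{-1/6}\log n,\qquad g_0\asymp \frac{n^{5/6}}{\log n},\qquad \frac{g_0\lambda}{M}\asymp\frac{n^{1/2}}{\log n}. \tag{4}
$$

If the vertices followed independent schedules, some turns would receive too few of them. We therefore fix the number $c_d$ of vertices that take gap $d$ at each turn.

Start with $c_d=\lfloor g_0f(d)\rfloor$. The integer $n-\sum_d dc_d$ lies in $[0,2M(M+1))$. Write it as $AM+B$ with $0\le B<M$. Add $A$ to $c_M$ and, if $B>0$, move one unit from $c_M$ to $c_{M+B}$. With $g=\sum_dc_d$, we now have $\sum_ddc_d=n$ and
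$$
g=g_0+O(M),\qquad c_M=g_0f(M)+O(M),\qquad |c_d-g_0f(d)|\le1\quad(d>M). \tag{5}
$$

The *process of offers* starts at turn $-Lm$. For $0\le x<2M$, declare $\sum_{d>x}c_d$ vertices to be first *due* at turn $-Lm+x$, using each vertex once. At turn $s$, let $F_s$ be the set of due vertices. Perform two operations, independently and with fresh randomness.

1. Place the vertices of $F_s$ in *slots* $1,\dots,g$ by a uniformly random bijection.
2. Split $F_s$ uniformly at random into *cells* of sizes $c_M,\dots,c_{2M}$. The vertices in cell $d$ are next due at turn $s+d$.

By induction, the number of vertices due at turn $-Lm+x$ is $\sum_{d>x}c_d+\sum_{d\le x}c_d=g$, so the process is well defined. All gaps exceed $m$, and hence
$$
F_s\cap F_{s'}=\varnothing\qquad\text{if }0<|s-s'|\le m. \tag{6}
$$

Fix $\gamma\in\{0,\dots,m-1\}$ and two different slots. For $t\ge0$, let $V_t$ and $V'_t$ be the vertices in these slots at turn $tm+\gamma$. Let $\mathcal G_t$ be generated by $(V_r,V'_r)_{0\le r\le t}$, with $\mathcal G_{-1}$ trivial.

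**Proposition 3 (Concealment).** *There is a constant $C_0$ such that, for all sufficiently large $n$, all $t\ge0$ and all distinct vertices $v,v'$,*
$$
\big|n^2\,\mathbb P(V_t=v,V'_t=v'\mid\mathcal G_{t-1})-1\big|\le C_0\lambda,
$$
*unless $t\ge1$ and $\{v,v'\}$ meets $\{V_{t-1},V'_{t-1}\}$. In that case the conditional probability is zero.*

The estimate holds after every history of positive probability, however unlikely. Exact random walks require this.

### 5.2 The number of walkers

**Theorem 3 (Complete graph).** *There is a constant $C$ such that, for all sufficiently large $n$,*
$$
n-Cn^{5/6}\log n\ \le\ \kappa(n)\ \le\ \kappa^*(n)\ \le\ n.
$$
*In particular, $\kappa(n)/n\to1$ and $\kappa^*(n)/n\to1$.*

**Proof sketch of Theorem 3.** The walkers form $m$ consecutive groups, one for each turn of a round. Each group is divided into teams with size of order $1/\lambda$. Every walker has its own main slot, and every team has one spare slot. Proposition 3 shows that a walker's two offers are nearly uniform. Proposition 2 gives the share of the spare vertex that makes its step exact, and Proposition 1 turns the team's shares into a jackpot. The walkers' choices never affect the process of offers, so errors do not accumulate over time.

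## 6 Conclusion

The complete graph can carry $(1-o(1))n$ simple random walks that never collide (Theorem 3). For a single vertex, $kp(k)\to1$, and $1/p(k)-k$ lies between the orders $\log k$ and $\log^2k$ (Theorem 2).

Several questions remain. The number $n-\kappa(n)$ of vertices that must stay empty lies between the orders $\log n$ and $n^{5/6}\log n$, and we do not know whether it grows like a power of $n$. Our constants are large, so the results give nothing new for small graphs. Finally, our couplings use hidden randomness and the walkers' histories. Angel et al. (2013) also posed their question for Markovian couplings, in which a move depends only on the current positions. We do not settle that variant.

# Appendices

## A Three lemmas

Assumption S is in force. We consider the three types of gaps from Section 4.2, with any weights in the box
$$
\mathcal B=\{(b_1,\dots,b_{L-1}):0\le b_y\le2/(My)\text{ for all }y\}.
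$$
Put $\beta=\sum_yb_y$ and $\alpha=1-\lambda-\beta$. Since $\beta\le2(\log m)/m$, we have
$$
L\beta\le1/50\qquad\text{and}\qquad\beta\le\lambda. \tag{7}
$$
All estimates are uniform over $\mathcal B$.

Let $r(x)$ be the probability of a renewal at $x$ with no reset among the preceding gaps. Thus $r(0)=1$, and $r(x)=0$ for $x<0$. Let $\zeta$ be the turn at which the first reset begins, so that $\mathbb P(\zeta=z)=\lambda r(z)$. Define
$$
S(x)=\mathbb P(\zeta\ge x-M),\qquad\lambda'=\frac\lambda{1+\beta},\qquad\rho=\frac1{1+\lambda'},\qquad\sigma=\rho(1+100\lambda^2).
$$
Both $\rho$ and $\sigma$ equal $e^{-\lambda+O(\lambda^2)}$, and $\rho<\sigma<1$. For $j\in\mathbb Z$, let $I_j=\{jM,\dots,(j+1)M-1\}$.

**Lemma 1.** *For all real $z$, $\mathbb P(\zeta\ge z)\le\rho^{z/M}$. For $j\ge0$, $\sum_{x\in I_j}r(x)\le\rho^j$.*

*Proof.* Let $T_N$ be the sum of the first $N$ gaps. Let $\Xi_N=\rho^{-T_N/M}$ if none of these gaps is a reset, and $\Xi_N=0$ otherwise. Replays have length at most $2M$, and
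$$
\alpha(1+\lambda')+\beta(1+\lambda')^2=(1+\lambda')(1-\lambda')\le1.
$$
So $(\Xi_N)$ is a nonnegative supermartingale with $\Xi_0=1$. If $\zeta\ge z$, then $\sup_N\Xi_N\ge\rho^{-z/M}$, and the maximal inequality gives the first claim.

The interval $I_j$ contains at most one renewal. Hence the sum in the second claim is at most $\mathbb P(\zeta\ge jM)$. ∎

**Lemma 2.** *For $x\in\mathbb Z$, put $\delta(x)=u(x)-1/\mu$ and define $\Gamma(x)$ by*
$$
\delta(x)=r(x)-S(x)/\mu+\Gamma(x). \tag{8}
$$
*If $j\ge0$ and $x\in I_j$, then $|\delta(x)|\le4\sigma^j$ and $|\Gamma(x)|\le25\lambda^2j\sigma^j/M$.*

*Proof.* Let $W(y)=\sum_{l=0}^{M-1}u(y-l)$. Decomposing at the last reset gives
$$
u(x)=r(x)+\frac\lambda M\sum_{z=0}^{x-M-1}r(z)\,W(x-z-M-1).
$$
Since $\lambda\sum_{z\le x-M-1}r(z)=1-S(x)$, it follows that
$$
\Gamma(x)=\frac\lambda M\sum_{z=0}^{x-M-1}r(z)\Big(W(x-z-M-1)-\frac M\mu\Big). \tag{9}
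$$

Let $\bar f(l)$ be the probability that a gap exceeds $l$. For $y\ge0$, decomposing at the last renewal up to $y$ gives $\sum_{l\ge0}u(y-l)\bar f(l)=1$. Also $\sum_{l\ge0}\bar f(l)=\mu$. Therefore $\sum_{l\ge0}\delta(y-l)\bar f(l)=0$. Here $\bar f(l)$ equals $1$ for $l<M$, is at most $2\lambda$ for $M\le l<2M$, and vanishes afterwards. Thus
$$
\Big|W(y)-\frac M\mu\Big|\le2\lambda\sum_{l=M}^{2M-1}|\delta(y-l)|,\qquad y\ge0. \tag{10}
$$

Put $D_j=\sum_{x\in I_j}|\delta(x)|$. We show by induction that $D_j\le4\sigma^j$. For $j<0$ this holds because $D_j=M/\mu\le1$.

Let $j\ge0$ and $x\in I_j$. Each $z$ in (9) lies in some $I_i$ with $0\le i<j$. For such $z$ and $y=x-z-M-1$, the arguments of $\delta$ in (10) lie in $I_{j-i-4}\cup I_{j-i-3}\cup I_{j-i-2}$. Lemma 1 and the induction hypothesis give
$$
|\Gamma(x)|\le\frac{2\lambda^2}M\sum_{i=0}^{j-1}12\rho^i\sigma^{j-i-4}
\le\frac{25\lambda^2\sigma^j}M\sum_{i=0}^{j-1}(1+100\lambda^2)^{-i}.
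$$
The last sum is at most $\min\{j,1/(50\lambda^2)\}$. This proves the stated bound on $\Gamma(x)$, and also $|\Gamma(x)|\le\sigma^j/(2M)$. Summing absolute values in (8) over $I_j$, we get
$$
D_j\le\rho^j+\rho^{j-1}+\sigma^j/2\le4\sigma^j,
$$
which completes the induction. ∎

**Lemma 3.** *For $2\le j\le L$,*
$$
r(jm)=(j-1)b_{j-1}\alpha^{j-2}+R_j,\qquad\text{where }\ 0\le R_j\le\frac{e^{-\lambda j}}{3M}.
$$

*Proof.* Consider $N\ge1$ gaps with no reset. Suppose that $w$ of them are replays and that their orders sum to $Y$. The total length is $NM+wm-Y$, which equals $jm$ exactly when
$$
Y-N=(N+w-j)m. \tag{11}
$$
In that case $N\le j<m$, because all gaps exceed $m$. The left side of (11) then exceeds $-m$, so both sides are nonnegative. Hence $Y\ge N$ and $j-w\le N\le j$.

This excludes $w=0$. If $w=1$, then $Y<m$, and (11) forces $Y=N=j-1$. The $j-1$ possible positions of the replay give the first term.

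Let $R_j$ be the contribution of $w\ge2$. Fix $N$ and $w$. Choose the positions of the replays, one replay of largest order, and the orders of the other $w-1$ replays. The largest order is then determined by (11). It is at least $N/w$, so its probability is at most $2w/(MN)$. The contribution of $(N,w)$ is therefore at most
$$
\binom Nw w\,\frac{2w}{MN}\,\beta^{w-1}\alpha^{N-w}
\le\frac{2w}M\,\frac{(L\beta)^{w-1}}{(w-1)!}\,e^{-\lambda(j-2w)}.
$$
There are at most $w+1$ values of $N$. By (7),
$$
Me^{\lambda j}R_j\le\sum_{w\ge2}\frac{2w(w+1)e^{2\lambda w}}{50^{w-1}(w-1)!}.
$$
As $\lambda\to0$, the right side converges to a number below $1/4$. ∎

## B Proofs

### B.1 Proofs of results in Section 3

*Proof of Proposition 1.* Given $\mathcal F$, the events require $U$ to lie in disjoint subintervals of $[0,1]$ with lengths $a_1,\dots,a_q$. ∎

*Proof of Proposition 2.* Let $\pi(v)=\mathbb P(V=v)$. Assumption NU gives $|\pi(v)-\pi(v')|\le2\eta/N$. Set $a(v,v)=0$ and, for $v\ne v'$,
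$$
a(v,v')=\frac{(\pi(v)-\pi(v'))_+}{NJ(v,v')}\le\frac{2\eta}{1-\eta}\le3\eta.
$$
The walker chooses $v$ with probability
$$
\pi(v)-\sum_{v'}\frac{(\pi(v)-\pi(v'))_+}N+\sum_{v'}\frac{(\pi(v')-\pi(v))_+}N
=\pi(v)-\frac{N\pi(v)-1}N=\frac1N.\qquad∎
$$

### B.2 Proofs of results in Section 4

*Proof of Theorem 1.* For every $b\in\mathcal B$, Statement (i) follows from the construction and (7), and Statement (iii) follows from Lemma 2. It remains to choose $b$ so that Statement (ii) holds.

Let $2\le j\le L$. Because $\lambda^2L\to0$, each of $\rho^j$, $\sigma^j$ and $(1-\lambda)^j$ equals $(1+o(1))e^{-\lambda j}$, uniformly in $j$ and $b$.

If the first $j-1$ gaps are not resets, then $\zeta\ge(j-1)M\ge jm-M$. Together with Lemma 1, this gives
$$
(1-\lambda)^{j-1}\le S(jm)\le\rho^{j-2}.
$$
Since $jm\in I_{j-1}$, Lemma 2 gives $\Gamma(jm)=o(1)e^{-\lambda j}/M$. Also $\mu=(1+o(1))M$. By (8) and Lemma 3,
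$$
\delta(jm)=(j-1)b_{j-1}\alpha^{j-2}+R_j-(1+o(1))e^{-\lambda j}/M.
$$

Define a continuous map $\Psi$ on $\mathcal B$ by
$$
\Psi(b)_{j-1}=b_{j-1}-\frac{\delta(jm)}{(j-1)\alpha^{j-2}}
=\frac{(1+o(1))e^{-\lambda j}-MR_j}{M(j-1)\alpha^{j-2}},\qquad2\le j\le L.
$$
The last numerator is positive by Lemma 3, and it is at most $(1+o(1))e^{-\lambda j}$. By (7),
$$
\alpha^{j-2}\ge(1-\lambda)^j(1-2\beta)^L\ge(0.96-o(1))e^{-\lambda j}.
$$
Hence $\Psi$ maps $\mathcal B$ into itself for large $m$. By Brouwer's theorem it has a fixed point, and there $\delta(jm)=0$ for all $2\le j\le L$. ∎

*Proof of Theorem 2.* Apply Theorem 1 with $m=k$ and put $p_0=1/\mu$. Take a stationary renewal process on $\mathbb Z$ with gap law $f$. Walker $i$ receives an *offer* in round $t\in\mathbb Z$ if there is a renewal at $tk+i-1$. All gaps exceed $k$, so the indicators of the offers satisfy (2).

The residues modulo $k$ of the renewals form an irreducible random walk, in either direction of time. So every walker almost surely has a most recent offer at every time. Let $\phi_j$ be the probability that two successive offers to a walker are $j$ rounds apart, and let $G_j=1-\sum_{i\le j}\phi_i$. Given a walker's past offers, the last of them $j$ rounds ago, the probability of an offer now is $h_j=\phi_j/G_{j-1}$. Clearly $h_1=0$.

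For $j\ge2$, write $u(jk)=p_0+e_j$. By Theorem 1, $e_j=0$ for $j\le L$, and $|e_j|\le5e^{-\lambda j/3}$ always. Decomposing at the first return and using $u(k)=0$ gives
$$
\phi_j=p_0G_{j-2}+e_j-\sum_{i=1}^{j-2}\phi_ie_{j-i},\qquad j\ge2.
$$
Suppose that $h_i\le2p_0$ for all $i<j$. Then $1/G_{j-1}\le e^{3p_0j}$, and $\phi_i/G_{j-1}\le G_{i-1}/G_{j-1}\le e^{3p_0(j-i)}$. Since $3p_0\le\lambda/12$ for large $k$,
$$
\Big|h_j-\frac{p_0}{1-h_{j-1}}\Big|\le\sum_{l>L}|e_l|e^{3p_0l}\le5\sum_{l>L}e^{-\lambda l/4}=O(k^{-4}).
$$
By induction, $p_0-O(k^{-4})\le h_j\le2p_0$ for all $j\ge2$.

Now insert pauses. In each round $t\ge0$, independently with probability $p_0$, repeat the offers of the previous round for all walkers. Otherwise advance the original process by one round. This preserves (2).

Condition on the past pauses and on one walker's past offers. If the walker has just had an offer, its probability of another is $p_0$. If not, that probability is $(1-p_0)h_j$ for some $j\ge2$. For large $k$, both are at least $p=1/(\mu+2)$, because $p_0(1-p_0)-p$ is positive and of order $k^{-2}$.

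When an offer of conditional probability $h$ arrives, let the walker accept it with probability $p/h$, using fresh randomness. Its acceptance indicators then have conditional mean $p$ given their past, so they are i.i.d. Bernoulli$(p)$. They still satisfy (2). Finally, $\mu+2\le(1+2\lambda)(k+1)+2=k+O(\log^2k)$. ∎

### B.3 Proofs of results in Section 5

*Proof of Proposition 3.* The exceptional case follows from (6). For the other case, put $s=tm+\gamma$ and $s_0=s-Lm$. Condition on the entire process of offers before turn $s_0$, and write $\mathbb P_0$ for the conditional law. Each vertex $x$ now has a known next due turn $\tau(x)\in[s_0,s_0+2M)$.

Let $E$ be an event with $\mathbb P_0(E)>0$ that specifies $(V_r,V'_r)$ for all $\max\{0,t-L\}\le r<t$. It *names* two vertices at each of these $\ell\le L$ observed turns. We assume that it names neither $v$ nor $v'$ in round $t-1$. Let $E'=E\cap\{V_t=v,V'_t=v'\}$. It suffices to prove
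$$
\mathbb P_0(E')/\mathbb P_0(E)=(1+O(\lambda))/n^2, \tag{12}
$$
because the proposition then follows by averaging over the extra conditioning.

Let $T$ be the set of named vertices other than $v$ and $v'$, so that $|T|\le2L$. The *itinerary* of a vertex is the list of gaps that it receives at its due turns in $[s_0,s)$. It has at most $L$ entries and determines all due turns of the vertex in $[s_0,s]$.

At each turn, reveal the cells of the due vertices in $T$ first, in a fixed order, and then those of $v$ and $v'$ if they are due. Suppose that a vertex is revealed after $i$ others at that turn, of which $i_d$ went to cell $d$. It goes to cell $d$ with probability $(c_d-i_d)/(g-i)$. Since $i\le2L+1$, equations (4) and (5) and Theorem 1(i) give
$$
\frac{c_d-i_d}{g-i}=f(d)\Big(1+O\Big(\frac{LM}{g_0\lambda}+\frac M{g_0}\Big)\Big)=f(d)\big(1+O(\lambda/L)\big).
$$
The probability of a system of itineraries for $T\cup\{v,v'\}$ is the product of these factors. The factors belonging to $T$ do not depend on the itineraries of $v$ and $v'$. The remaining factors number at most $2L$. Their product is therefore $1+O(\lambda)$ times the probability of the same two itineraries under independent renewal processes with gap law $f$.

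The event $E$ requires each named vertex to be due whenever it is named. This is a separate condition on each itinerary. Given that these conditions hold, the named vertices fall in the correct slots with probability $1/(g(g-1))$ at each observed turn, independently. Summing over itineraries gives
$$
\mathbb P_0(E)=(1+O(\lambda))\,\frac{P_T\,\theta(v)\,\theta(v')}{(g(g-1))^{\ell}}.
$$
Here $P_T$ is the probability that the conditions on $T$ hold. The number $\theta(v)$ is the probability that a renewal process started at $\tau(v)$ visits all turns at which $v$ is named, and likewise for $v'$.

The same computation applies to $E'$, with the same $P_T$ and one more observed turn. By the renewal property, $\theta(v)$ is multiplied by $u(x_v)$, where $x_v$ is as follows.

- If $v$ is named, then $x_v$ is the distance from its last named turn to $s$. This equals $jm$ with $2\le j\le L$, so $u(x_v)=1/\mu$ by Theorem 1(ii).
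- If $v$ is not named, then $x_v=s-\tau(v)\ge Lm-2M\ge(L-3)M$. So $u(x_v)=1/\mu+O(m^{-10})$ by Theorem 1(iii).

The same holds for $v'$. Therefore
$$
\frac{\mathbb P_0(E')}{\mathbb P_0(E)}=\frac{1+O(\lambda)}{\mu^2g(g-1)}.
$$
This is (12), because $\mu g_0=n$ and $g=g_0+O(M)$. ∎

*Proof of Theorem 3.* Put $\eta=(C_0+1)\lambda$ and $q=\lfloor1/(3\eta)\rfloor$, so that $q\ge2$ for large $n$. Take
$$
k=mq\lfloor g/(q+1)\rfloor
$$
walkers. By (4), (5) and Theorem 1(i), we have $k=(1-O(\lambda))n=n-O(n^{5/6}\log n)$.

Divide the walkers into $m$ equal consecutive groups, numbered $0,\dots,m-1$, and divide each group into teams of size $q$. Give the teams within a group disjoint sets of $q+1$ slots, consisting of a main slot for each member and one spare slot. In round $t$, group $\gamma$ uses the slots of turn $tm+\gamma$.

Generate the whole process of offers first. In round $0$, every walker takes its main vertex. In a later round $t$, a walker with main vertex $V_t$ and spare vertex $V'_t$ claims a share in $[0,1/q]$. This share, specified below, is a function of the walker's own $Z_0,\dots,Z_{t-1},V_t,V'_t$. Each team applies Proposition 1 with a fresh uniform variable. The winner, if there is one, takes the spare vertex, and the other members take their main vertices.

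Whatever the shares are, (1) holds. Members of one group occupy different slots in the same round. Every other comparison in (1) involves two turns at a distance between $1$ and $m$, and is covered by (6).

We define the shares by induction. Suppose that they have been defined through round $t$, and fix a walker. Given the whole process of offers and the walker's own earlier positions, its probability of winning a jackpot is its own share. Hence the conditional law of $(Z_0,\dots,Z_t)$ given the process of offers depends only on $\mathcal G_t$. It follows that Proposition 3 remains valid, for every round $r\le t+1$, when $\mathcal G_{r-1}$ is replaced by
$$
\mathcal G^+_{r-1}=\mathcal G_{r-1}\vee\sigma(Z_0,\dots,Z_{r-1}).
$$

Let $Y_t$ be the element of $\{V_t,V'_t\}$ that the walker did not take. We check that its own path says little about $Y_t$. Condition on $\mathcal G^+_{t-1}$ and let $z$ be a possible value of $Z_t$. By Proposition 3, the event $\{Z_t=z,Y_t=y\}$ has probability at most $3/n^2$ for every $y$. Since shares are at most $1/2$, the event $\{Z_t=z\}$ has probability at least
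$$
\frac{(n-3)(1-C_0\lambda)}{2n^2}\ge\frac1{3n}.
$$
Dividing and then averaging, we get
$$
\mathbb P(Y_t=y\mid Z_0,\dots,Z_t)\le9/n\qquad\text{for every }y. \tag{13}
$$

Now let $J$ be the conditional law of $(V_{t+1},V'_{t+1})$ given $Z_0,\dots,Z_t$. By (6), it is supported on distinct pairs in $D=[n]\setminus\{Z_t\}$. For such a pair $(v,v')$, Proposition 3 gives its estimate unless $Y_t\in\{v,v'\}$, and gives zero in that case. By (13),
$$
\frac{(1-C_0\lambda)(1-18/n)}{n^2}\le J(v,v')\le\frac{1+C_0\lambda}{n^2}.
$$
Since $1/n=o(\lambda)$, Assumption NU holds with $N=n-1$ and our $\eta$, once $n$ exceeds a threshold that does not depend on $t$.

Take the function $a$ that Proposition 2 provides for $J$, and let the walker claim $a(V_{t+1},V'_{t+1})\le3\eta\le1/q$. Then $Z_{t+1}$ is uniform on $[n]\setminus\{Z_t\}$ given $Z_0,\dots,Z_t$. This completes the induction and proves $\kappa(n)\ge k$.

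Finally, take any avoidance coupling on $K_n$ and let all walkers pause together, independently in each round with probability $1/n$. Condition (1) is preserved, and each walker becomes a simple random walk on $K_n^*$. Thus $\kappa(n)\le\kappa^*(n)$. The bound $\kappa^*(n)\le n$ is immediate from (1). ∎
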